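\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[A short construction of multispike solutions in 3D]
{A short construction of multispike solutions for the
Brezis--Nirenberg problem in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Musso and Salazar on positive
solutions of $\Delta u+\lambda u+u^5=0$ that vanish on the boundary of a
smooth bounded domain of $\R^3$ and concentrate at $k$ points as $\lambda$
decreases to a special value $\lambda_0$. We take the source
$-\Delta u-\lambda u$ as the unknown. The theorem then follows from one
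Taylor expansion of the Green function, the Fredholm alternative for a
single bubble, and one application of Schauder's fixed point theorem.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
This paper deals with the three-dimensional Brezis--Nirenberg problem
\[
(\wp_\lambda)\quad
\left\{
\begin{aligned}
&\Delta u+\lambda u+u^5=0&&\text{in }\Omega,\\
&u>0&&\text{in }\Omega,\\
&u=0&&\text{on }\partial\Omega.
\end{aligned}
\right.
\]
Here $\Omega\subset\R^3$ is a smooth bounded domain, $0<\lambda<\lambda_1$,
and $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$. We look for
solutions close to a sum of bubbles
\[
w_{\mu,a}(x)=\frac{\alpha_3\,\mu^{1/2}}{(\mu^2+|x-a|^2)^{1/2}},
\qquad \alpha_3=3^{1/4},\quad \mu>0,\quad a\in\R^3 .
\]

Brezis and Nirenberg \cite{BN} found least energy solutions for $\lambda$ in
an interval $(\lambda^*,\lambda_1)$, with $\lambda^*>0$ in dimension three.
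This threshold is determined by the Dirichlet Green function $G_\lambda$ of
$-\Delta-\lambda$. Write
\[
\Gamma(z)=\frac1{4\pi|z|},\qquad
H_\lambda(x,x')=\Gamma(x-x')-G_\lambda(x,x'),\qquad
g_\lambda(x)=H_\lambda(x,x).
\]
Druet \cite{Druet} showed that $\lambda^*$ is the value at which the minimum
of the Robin function $g_\lambda$ vanishes. Del Pino, Dolbeault and Musso
\cite{DDM} built solutions with one bubble near suitable critical points of
$g_{\lambda_0}$ at level zero.

In dimensions $N\ge4$ concentration takes place as $\lambda\downarrow0$; see
Han \cite{Han} and Rey \cite{Rey} for one bubble. Solutions with several
bubbles were obtained by Musso and Pistoia \cite{MP} for $N\geq5$, and by
Pistoia, Rago and Vaira \cite{PRV} for $N=4$. As in the work of Bahri, Li and
Rey \cite{BLR}, the bubbles interact through a matrix of Green and Robin
functions.

The corresponding result for $N=3$ is due to Musso and Salazar \cite{MS}. To
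formulate it, let $\Omega_k^*$ be the set of $k$-tuples
$\zeta=(\zeta_1,\dots,\zeta_k)$ of distinct points of $\Omega$, and put
\[
M_\lambda(\zeta)_{ij}=
\begin{cases}
g_\lambda(\zeta_i)&\text{if }i=j,\\
-G_\lambda(\zeta_i,\zeta_j)&\text{if }i\ne j,
\end{cases}
\qquad\qquad
\psi_\lambda(\zeta)=\det M_\lambda(\zeta).
\]
Our purpose is to give a short proof of their theorem, in the following form.

\begin{theorem}\label{thm}
Let $k\ge1$, $\lambda_0\in(0,\lambda_1)$ and $\zeta^0\in\Omega_k^*$. Suppose
that
\begin{itemize}
\item[(i)] $M_{\lambda_0}(\zeta^0)$ is positive semidefinite and
$\psi_{\lambda_0}(\zeta^0)=0$,
\item[(ii)] $D_\zeta\psi_{\lambda_0}(\zeta^0)=0$,
\item[(iii)] $D^2_{\zeta\zeta}\psi_{\lambda_0}(\zeta^0)$ is invertible.
\end{itemize}
Then for every small $\eps>0$ there is a solution $u$ of
$(\wp_{\lambda_0+\eps})$ with
\[
u=\sum_{j=1}^k w_{\mu_j,\zeta_j}+O(\eps^{1/2})
\quad\text{uniformly in }\Omega,
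\]
where $\mu_j=O(\eps)$ and $\zeta_j\to\zeta_j^0$ as $\eps\to0$. More
precisely, the kernel of $M_{\lambda_0}(\zeta^0)$ is spanned by a unit vector
$e^0$ with positive entries, and
\begin{equation}\label{rate}
\frac{\mu_j}{\eps}\to\frac{4\beta\,(e^0_j)^2}{\lambda_0\sum_i(e^0_i)^4},
\qquad\text{where}\quad
\beta=\int_\Omega\Bigl(\sum_{i=1}^k e^0_i\,
G_{\lambda_0}(\zeta^0_i,x)\Bigr)^2dx>0 .
\end{equation}
\end{theorem}

Theorem 1.1 of \cite{MS} has a fourth hypothesis,
$\partial_\lambda\psi_\lambda(\zeta^0)<0$ at $\lambda=\lambda_0$. It is
omitted here because it follows from (i); see Lemma~\ref{eigen}. The limit
\eqref{rate} is not stated in \cite{MS}. It agrees with the blow-up rate
obtained by K\"onig and Laurain \cite{KL}, who start from a given blowing-up
sequence of solutions.

The only earlier proof known to us is the variational Lyapunov--Schmidt
reduction of \cite{MS}. It expands the energy to second order, with estimates
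for derivatives of the remainder. It inverts the linearization at $k$ bubbles
uniformly in weighted norms, by blow-up and barrier arguments. It then
differentiates the inverse and the nonlinear correction with respect to the
parameters, and refines these derivative bounds for a degree argument.

None of these steps is needed below. We cut $\Omega$ into $k$ pieces. On the
$i$-th piece we write the source $-\Delta u-\lambda u$, after rescaling, as
$w_{1,0}^5+f_i$, with $f_i$ in the fixed space $L^1(\R^3)\cap L^2(\R^3)$. In
dimension three this space has two useful properties: it contains
$w_{1,0}^4$, and its elements have bounded Newtonian potentials. As a result,
the only linearized operator to be inverted is a compact perturbation of the
identity that depends on no parameter. Moreover, the $f_i$ do not affect the
leading terms of the solvability conditions. We can therefore find the $f_i$
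and the parameters together, and only continuity in the parameters is used.

Several ideas come from earlier work. From \cite{MS} we keep the important
observation that the error improves when $(\mu_j^{1/2})_j$ is close to the
first eigenspace of $M_\lambda(\zeta)$, and also the passage from
$\psi_\lambda$ to the least eigenvalue. Using the source as the unknown is
familiar from the dual variational method; see \cite{AS}. Combining a linear
theory for one bubble with a topological fixed point theorem is in the spirit
of the gluing constructions of \cite{CDM,DDW}. Computing the reduced
equations by projection, without an energy, is classical; see for example
\cite{Rey,PRV}. Apart from textbook results, the proof quotes only the
nondegeneracy of the bubble, which is stated in Section~\ref{secLinear} and
is also quoted in \cite{MS}.

Section~\ref{secExpansion} contains the ansatz and its expansion.
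Sections~\ref{secLinear} and \ref{secNonlinear} treat the linear and the
nonlinear terms, and Section~\ref{secReduced} the solvability conditions. The
fixed point argument in Section~\ref{secProof} proves Theorem~\ref{thm}.

\section{Expansion of a multi-bubble approximation}\label{secExpansion}

\noindent
Set $\jy=(1+|y|^2)^{1/2}$ and $U=w_{1,0}=\alpha_3\jy^{-1}$. Integrals with no
domain indicated are over $\R^3$. Since $-\Delta w_{\mu,a}=w_{\mu,a}^5$ and
$w_{\mu,a}$ decays at infinity,
\[
w_{\mu,a}=\Gamma*w_{\mu,a}^5,\qquad m:=\int U^5=4\pi\alpha_3 .
\]
Let $X=L^1(\R^3)\cap L^2(\R^3)$, with $\|f\|=\|f\|_{L^1}+\|f\|_{L^2}$. The
kernel $\Gamma$ is square integrable in the unit ball and bounded outside it,
so
\begin{equation}\label{newton}
\bigl\|\Gamma*|f|\bigr\|_{L^\infty}\le C\|f\|.
\end{equation}

Choose $\rho>0$ so that the closures of the balls $B_{2\rho}(\zeta_i^0)$ are
disjoint and lie in $\Omega$. Fix any partition of $\Omega$ into measurable
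sets $\Omega_1,\dots,\Omega_k$ with $B_{2\rho}(\zeta_i^0)\subset\Omega_i$.
From now on
\[
\lambda=\lambda_0+\eps,\qquad \mu_i=\eps\Lambda_i^2,\qquad
M=M_\lambda(\zeta).
\]
The unknowns are $f\in X^k$, $\Lambda\in\R^k$ and $\zeta\in\Omega_k^*$. Given
a constant $A>1$, we call them \emph{admissible} if, for all $i$,
\begin{equation}\label{adm}
\|f_i\|\le\eps^{7/4},\qquad A^{-1}\le\Lambda_i\le A,\qquad
|\zeta_i-\zeta_i^0|\le\frac\rho2,\qquad |M\Lambda|\le A\eps .
\end{equation}
The constants $c,C>0$ and those in $O(\cdot)$ may depend on $A$. They are
uniform over admissible $(f,\Lambda,\zeta)$ and small $\eps$. The rescaled
pieces $D_i=\mu_i^{-1}(\Omega_i-\zeta_i)$ satisfy
\begin{equation}\label{size}
\eps\jy\le C\quad\text{in }D_i,\qquad\qquad
\eps\jy\ge c\quad\text{in }\R^3\setminus D_i .
\end{equation}

Our ansatz is the solution $u\in H^2(\Omega)\cap H^1_0(\Omega)$ of the linear
equation
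\begin{equation}\label{ansatz}
-\Delta u-\lambda u=\sum_{j=1}^k\one_{\Omega_j}(x)\,\mu_j^{-5/2}\,
(U^5+f_j)\Bigl(\frac{x-\zeta_j}{\mu_j}\Bigr).
\end{equation}
For $y\in D_i$ let $v_i(y)=\mu_i^{1/2}u(\zeta_i+\mu_iy)$. Green's
representation gives
\begin{equation}\label{vi}
v_i(y)=\eps\sum_{j=1}^k\Lambda_i\Lambda_j\int_{D_j}
G_\lambda(\zeta_i+\mu_iy,\zeta_j+\mu_jz)\,(U^5+f_j)(z)\,dz .
\end{equation}
The estimates in later sections all come from the next lemma.

\begin{lemma}\label{expansion}
For admissible $(f,\Lambda,\zeta)$ and $y\in D_i$,
\begin{equation}\label{main}
v_i(y)=U(y)+(\Gamma*f_i)(y)-m\eps^2\Lambda_iP_i(y)
+O\bigl(\eps^{11/4}\jy^{7/4}\bigr),
\end{equation}
where
\begin{gather*}
P_i(y)=\frac{(M\Lambda)_i}{\eps}
+\frac{\Lambda_i}2\,\bigl(\Lambda^T(\nabla_{\zeta_i}M)\Lambda\bigr)\cdot y
+\frac{\lambda}{8\pi}\Lambda_i^3\,W(y),\\
W(y)=\frac1m\int|y-z|\,U^5(z)\,dz .
\end{gather*}
Moreover, $|P_i(y)|\le C\jy$ in $\R^3$.
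\end{lemma}

We first collect some standard properties of the Green function. Recall that
it is symmetric, and positive because $\lambda<\lambda_1$.

\begin{lemma}\label{green}
The following hold for $\lambda\in(0,\lambda_1)$.
\begin{itemize}
\item[(a)] $G_\lambda(x,x')\le C\,\Gamma(x-x')$ in $\Omega\times\Omega$,
locally uniformly in $\lambda$.
\item[(b)] $H_\lambda(x,x')=\frac{\lambda}{8\pi}|x-x'|+S_\lambda(x,x')$, where
$S_\lambda$ is symmetric and of class $C^2$ in $(\lambda,x,x')$. The matrix
$M_\lambda(\zeta)$ is smooth in $(\lambda,\zeta)$.
\item[(c)] $\partial_\lambda M_\lambda(\zeta)_{ij}
=-\int_\Omega G_\lambda(\zeta_i,x)\,G_\lambda(\zeta_j,x)\,dx$ for all $i,j$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\lambda'\in[0,\lambda_1)$ we have the resolvent identity
\[
(G_\lambda-G_{\lambda'})(x,x')=(H_{\lambda'}-H_\lambda)(x,x')
=(\lambda-\lambda')\int_\Omega G_\lambda(x,z)\,G_{\lambda'}(z,x')\,dz .
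\]
Take $\lambda'=0$. Since $0<G_0\le\Gamma$, the functions $G_0(\cdot,x')$ are
bounded in $L^2(\Omega)$. The operator $(-\Delta-\lambda)^{-1}$ is bounded
from $L^2(\Omega)$ to $H^2(\Omega)\subset C(\overline\Omega)$, locally
uniformly in $\lambda$. Hence $G_\lambda\le\Gamma+C$, which gives (a) because
$\Omega$ is bounded. Dividing the identity by $\lambda-\lambda'$ and letting
$\lambda'\to\lambda$, we get (c) by dominated convergence.

For (b), put $r=|x-x'|$ and
$\tilde S=\cos(\sqrt\lambda\,r)/(4\pi r)-G_\lambda$. As a function of $x'$,
$\tilde S$ solves $\Delta\tilde S+\lambda\tilde S=0$ in $\Omega$, and its
boundary values depend smoothly on $(\lambda,x)\in(0,\lambda_1)\times\Omega$.
So $\tilde S$ is smooth in $(\lambda,x,x')$. Now
\[
H_\lambda=\tilde S+\frac{1-\cos(\sqrt\lambda\,r)}{4\pi r}
=\tilde S+\frac{\lambda r}{8\pi}+r^3q(\lambda,r^2)
\]
with $q$ entire. Since $r^3$ is of class $C^2$ and
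$g_\lambda(x)=\tilde S(x,x)$, (b) follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{expansion}]
The bound on $P_i$ follows from \eqref{adm} and $\int|z|U^5<\infty$. Let
$x=\zeta_i+\mu_iy\in\Omega_i$.

Suppose first that $x\notin B_\rho(\zeta_i^0)$. Then $|x-\zeta_j|\ge\rho/2$
for every $j$. By \eqref{vi}, Lemma~\ref{green}(a) and \eqref{newton},
\[
|v_i(y)|\le C\sum_j\bigl(U+\Gamma*|f_j|\bigr)
\Bigl(\frac{x-\zeta_j}{\mu_j}\Bigr)\le C\eps .
\]
Here $c\le\eps\jy\le C$. So the three explicit terms on the right of
\eqref{main} are also $O(\eps)$, while $\eps^{11/4}\jy^{7/4}\ge c\eps$. Thus
\eqref{main} holds.

Now let $x\in B_\rho(\zeta_i^0)$. For $x'\in\R^3$ define
\[
R_{ij}(x,x')=\delta_{ij}\Gamma(x-x')-\one_{\Omega_j}(x')\,G_\lambda(x,x').
\]
This kernel is uniformly bounded. Indeed, it equals
$\delta_{ij}H_\lambda(x,x')$ if $x'\in B_{2\rho}(\zeta_i^0)$, and otherwise
$|x-x'|\ge\rho$. Since $\Gamma$ is homogeneous of degree $-1$ and
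$\Gamma*U^5=U$, formula \eqref{vi} reads
\begin{equation}\label{split}
v_i(y)=U(y)+(\Gamma*f_i)(y)-\eps\sum_j\Lambda_i\Lambda_j
\int R_{ij}(x,\zeta_j+\mu_jz)\,(U^5+f_j)(z)\,dz .
\end{equation}
The contribution of $f_j$ to the last term is
$O(\eps\|f_j\|_{L^1})=O(\eps^{11/4})$.

To find the contribution of $U^5$, put
\[
b_{ii}=\nabla_xS_\lambda(\zeta_i,\zeta_i)=\tfrac12\nabla g_\lambda(\zeta_i),
\qquad
b_{ij}=-\nabla_xG_\lambda(\zeta_i,\zeta_j)\quad(i\neq j),
\]
and $d=|x-\zeta_i|+|x'-\zeta_j|$. For all $x'\in\R^3$,
\[
R_{ij}(x,x')=M_{ij}+b_{ij}\cdot(x-\zeta_i)+b_{ji}\cdot(x'-\zeta_j)
+\delta_{ij}\frac{\lambda}{8\pi}|x-x'|+O(d^{7/4}).
\]
In fact, for $d<\rho/2$ the error is $O(d^2)$ by Taylor's formula and
Lemma~\ref{green}(b). For $d\geq\rho/2$ it is $O(d)$ because $R_{ij}$ is
bounded. Take $x'=\zeta_j+\mu_jz$, so that $d\le C\eps(|y|+|z|)$, and
integrate against $U^5(z)$. As $\int zU^5=0$ and $\int|z|^{7/4}U^5<\infty$,
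\begin{multline*}
\int R_{ij}(x,\zeta_j+\mu_jz)\,U^5(z)\,dz\\
=m\Bigl[M_{ij}+\mu_i\,b_{ij}\cdot y
+\delta_{ij}\frac{\lambda}{8\pi}\mu_iW(y)\Bigr]
+O\bigl(\eps^{7/4}\jy^{7/4}\bigr).
\end{multline*}
We insert this in \eqref{split} and use
$\Lambda^T(\nabla_{\zeta_i}M)\Lambda=2\Lambda_i\sum_j\Lambda_jb_{ij}$. The
result is \eqref{main}.
\end{proof}

\section{The linear problem}\label{secLinear}

\noindent
In terms of the source, the linearization of $-\Delta w=w^5$ at $U$ is $I-K$,
where
\[
Kf=5U^4\,(\Gamma*f).
\]
Since $U^4\in X$, the operator $K$ is bounded on $X$ by \eqref{newton}. The
derivatives of $w_{\mu,a}$ with respect to $\mu$ and $a_l$ at $(1,0)$ are
\[
Z_0=\frac{\alpha_3}2\,\frac{|y|^2-1}{\jy^3},\qquad
Z_l=\alpha_3\frac{y_l}{\jy^3},\quad l=1,2,3 .
\]
We use the nondegeneracy of $U$ (see \cite[Appendix D]{Rey} or \cite{BE}):
\emph{if $Z\in L^6(\R^3)$, $\nabla Z\in L^2(\R^3)$ and $\Delta Z+5U^4Z=0$,
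then $Z$ is a linear combination of $Z_0,\dots,Z_3$.}

\begin{prop}\label{linear}
The operator $K:X\to X$ is compact. There is a bounded linear operator
$T:X\to X$ such that $(I-K)Th=h$ for every $h$ in
\[
X_0=\Bigl\{h\in X:\ \int hZ_l=0\ \text{ for }l=0,\dots,3\Bigr\}.
\]
\end{prop}

\begin{proof}
The function $\Gamma(\cdot+a)-\Gamma$ is in $L^2(\R^3)$, and by scaling its
norm is $C|a|^{1/2}$. So if $(h_n)$ is bounded in $X$, the functions
$\Gamma*h_n$ are equicontinuous, and they are uniformly bounded by
\eqref{newton}. Along a subsequence they converge pointwise. Then $Kh_n$
converges in $X$ by dominated convergence. Thus $K$ is compact.

Let $h=Kh$. Since $h\in L^{6/5}(\R^3)$, the function $Z=\Gamma*h$ satisfies
$Z\in L^6$ and $\nabla Z\in L^2$. Also $-\Delta Z=h=5U^4Z$. By nondegeneracy,
$h$ lies in the span of the four functions $U^4Z_l$. The Fredholm alternative
now shows that the range of $I-K$ has codimension at most four.

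Differentiating $w_{\mu,a}=\Gamma*w_{\mu,a}^5$ gives $Z_l=\Gamma*(5U^4Z_l)$.
By Fubini's theorem $\int Z_l\,Kh=\int Z_lh$ for all $h\in X$, so the range
of $I-K$ is contained in $X_0$. As $X_0$ has codimension four, the two spaces
coincide. Hence $I-K$ is an isomorphism from a closed complement of its
kernel onto $X_0$. Let $T$ be a bounded projection onto $X_0$ followed by the
inverse of this isomorphism.
\end{proof}

\section{The nonlinear problem}\label{secNonlinear}

\noindent
By \eqref{ansatz}, the function $u$ solves $-\Delta u-\lambda u=|u|^5$ as
soon as $U^5+f_i=\one_{D_i}|v_i|^5$ for every $i$. We write these equations
as
\begin{equation}\label{system}
(I-K)f_i=E_i,\qquad\text{where}\quad
E_i=E_i(f,\Lambda,\zeta)=\one_{D_i}|v_i|^5-U^5-Kf_i .
\end{equation}
The leading part of $E_i$ turns out not to depend on $f$.

\begin{lemma}\label{error}
For admissible $(f,\Lambda,\zeta)$ we have $\|E_i\|\le C\eps^2|\log\eps|$ and
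\begin{equation}\label{Eexp}
E_i=-5m\eps^2\Lambda_i\,U^4P_i+O\bigl(\eps^{11/4}\jy^{-9/4}\bigr)
\quad\text{in }\R^3 .
\end{equation}
\end{lemma}

\begin{proof}
In $D_i$ we have $\eps\jy\le C$. So Lemma~\ref{expansion} and \eqref{newton}
give
\begin{equation}\label{close}
|v_i-U|\le C\eps^{7/4}\jy^{3/4}\le C\eps\le CU\quad\text{in }D_i .
\end{equation}
By Taylor's formula, therefore,
\[
E_i=5U^4\,(v_i-U-\Gamma*f_i)+O\bigl(U^3|v_i-U|^2\bigr)\quad\text{in }D_i .
\]
By \eqref{close}, the last term is at most
$C\jy^{-3}\cdot\eps\cdot\eps^{7/4}\jy^{3/4}$. Together with \eqref{main},
this proves \eqref{Eexp} in $D_i$. In particular
$|E_i|\le C\eps^2\jy^{-3}$ there, and so
$\|\one_{D_i}E_i\|\le C\eps^2|\log\eps|$.

Outside $D_i$ we have $\eps\jy\ge c$ and
\[
|E_i|=|U^5+Kf_i|\le C\jy^{-5}+C\eps^{7/4}\jy^{-4}.
\]
This part of $E_i$ has norm $O(\eps^2)$. In this region each of $\jy^{-5}$,
$\eps^{7/4}\jy^{-4}$ and $\eps^2U^4|P_i|$ is at most
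$C\eps^{11/4}\jy^{-9/4}$, so \eqref{Eexp} holds here too.
\end{proof}

\begin{lemma}\label{compact}
For fixed $\eps$, the map $(f,\Lambda,\zeta)\mapsto E_i\in X$ is continuous
on the admissible set and has relatively compact image.
\end{lemma}

\begin{proof}
For $q=1,2$, the map $(h,\mu,a)\mapsto h(a+\mu\,\cdot)$ is continuous from
$L^q(\R^3)\times(0,\infty)\times\R^3$ to $L^q(\R^3)$. Hence the right side of
\eqref{ansatz} is a bounded continuous function of $(f,\Lambda,\zeta)$ with
values in $L^2(\Omega)$. The embedding
$H^2(\Omega)\subset C(\overline\Omega)$ is compact. So
$u\in C(\overline\Omega)$ depends continuously on $(f,\Lambda,\zeta)$ and
stays in a compact set. The same is then true of $\one_{\Omega_i}|u|^5\in X$.
It is also true of its rescaling $\one_{D_i}|v_i|^5$, because
$(\mu_i,\zeta_i)$ stays in a compact subset of $(0,\infty)\times\R^3$.
Finally, $K$ is compact.
\end{proof}

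\section{The reduced problem}\label{secReduced}

\noindent
To solve \eqref{system} we need $E_i\in X_0$. This is the vanishing of the
$4k$ numbers
\[
c_{i0}=-\frac{2}{m^2\eps^2\Lambda_i}\int E_iZ_0,\qquad
c_{il}=-\frac{2}{m^2\eps^2\Lambda_i^2}\int E_iZ_l,\quad l=1,2,3 .
\]
Let $\zeta_{il}$ denote the $l$-th coordinate of $\zeta_i$.

\begin{lemma}\label{reduced}
For admissible $(f,\Lambda,\zeta)$ and $l=1,2,3$,
\[
c_{i0}=\frac{(M\Lambda)_i}{\eps}+\frac\lambda4\Lambda_i^3+O(\eps^{3/4}),
\qquad
c_{il}=\Lambda^T(\partial_{\zeta_{il}}M)\Lambda+O(\eps^{3/4}).
\]
\end{lemma}

\begin{proof}
For $w=w_{\mu,a}$, a change of variables gives
\begin{gather*}
\int w^5=m\mu^{1/2},\qquad \int y\,w^5=m\mu^{1/2}a,\\
\iint|y-z|\,w^5(y)\,w^5(z)\,dy\,dz=\kappa\,m^2\mu^2,
\end{gather*}
with a constant $\kappa>0$. The mean of $|y-z|$ over $|y|=r$ and $|z|=s<r$ is
$r+s^2/(3r)$. Hence
\[
\kappa=18\iint_{0<s<r}\Bigl(r+\frac{s^2}{3r}\Bigr)
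\frac{r^2s^2\,ds\,dr}{(1+r^2)^{5/2}(1+s^2)^{5/2}}
=\int_0^\infty\frac{6r^6+2r^4}{(1+r^2)^4}\,dr=\pi,
\]
where the first term was integrated first in $s$ and the second first in $r$.
Differentiating the three identities at $(\mu,a)=(1,0)$ yields
\[
\int5U^4Z_0=\frac m2,\qquad \int5U^4Z_l\,y_n=m\,\delta_{ln},\qquad
\int5U^4Z_0W=\pi m
\]
for $l,n=1,2,3$. Since $Z_0$ and $W$ are even and $Z_1,Z_2,Z_3$ are odd, we
obtain
\begin{align*}
\int5U^4Z_0P_i&=\frac m2\Bigl[\frac{(M\Lambda)_i}\eps
+\frac\lambda4\Lambda_i^3\Bigr],\\
\int5U^4Z_lP_i&=\frac m2\,\Lambda_i\,
\Lambda^T(\partial_{\zeta_{il}}M)\Lambda .
\end{align*}
Now multiply \eqref{Eexp} by $Z_0,\dots,Z_3$ and integrate. These functions
are $O(\jy^{-1})$ and $\jy^{-13/4}$ is integrable, so the remainder
contributes $O(\eps^{11/4})$.
\end{proof}

Following \cite{MS}, we express the hypotheses of Theorem~\ref{thm} through
the least eigenvalue $\sigma(\lambda,\zeta)$ of $M_\lambda(\zeta)$.

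\begin{lemma}\label{eigen}
The eigenvalue $\sigma$ is simple and has a unit eigenvector
$e(\lambda,\zeta)$ with positive entries. Both are smooth, and
\begin{equation}\label{HF}
\partial\sigma=e^T(\partial M)\,e
\end{equation}
for every first order derivative $\partial$ in $(\lambda,\zeta)$. If
\textup{(i)} holds, then at $(\lambda_0,\zeta^0)$
\[
\sigma=0,\qquad \partial_\lambda\sigma=-\beta,\qquad
\partial_\lambda\psi_\lambda<0 .
\]
If \textup{(ii)} and \textup{(iii)} also hold, then at this point
$D_\zeta\sigma=0$ and $Q:=D^2_{\zeta\zeta}\sigma$ is invertible.
\end{lemma}

\begin{proof}
For large $s$, all entries of $sI-M$ are positive, so the first assertion is
the Perron--Frobenius theorem. Smoothness follows from the implicit function
theorem. To get \eqref{HF}, differentiate $Me=\sigma e$ and multiply by
$e^T$.

Write $\psi_\lambda=\sigma\sigma_*$, where $\sigma_*$ is the product of the
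other eigenvalues, a smooth function (equal to $1$ if $k=1$). By (i), at
$(\lambda_0,\zeta^0)$ we have $\sigma=0$, $e=e^0$ and $\sigma_*>0$, and so
$\partial\psi_\lambda=\sigma_*\partial\sigma$. Formula \eqref{HF} and
Lemma~\ref{green}(c) give $\partial_\lambda\sigma=-\beta<0$. Next, (ii) gives
$D_\zeta\sigma=0$. Then $D^2_{\zeta\zeta}\psi_{\lambda_0}=\sigma_*Q$, and $Q$
is invertible by (iii).
\end{proof}

\section{The multi-bubble solution}\label{secProof}

\noindent
We use Schauder's theorem in the following form \cite[Corollary 11.2]{GT}:
\emph{a continuous map of a nonempty closed convex subset of a Banach space
into itself has a fixed point if its image is relatively compact.}

\begin{proof}[Proof of Theorem~\ref{thm}]
\emph{Step 1: choice of parameters.}
Let $M^0=M_{\lambda_0}(\zeta^0)$. For
$p=(t,\xi,\eta)\in\R\times(e^0)^\perp\times\R^{3k}$ set
\begin{equation}\label{param}
\zeta=\zeta^0+\eps^{2/3}\eta,\qquad \Lambda=t\,e(\lambda,\zeta)+\eps\,\xi .
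\end{equation}
Let $p$ range over a compact subset of $\{t>0\}$. By Lemma~\ref{eigen} and
Taylor's formula, at $(\lambda,\zeta)$ we have
\[
\sigma=-\beta\eps+O(\eps^{4/3}),\qquad
D_\zeta\sigma=\eps^{2/3}Q\eta+O(\eps),\qquad e=e^0+O(\eps^{2/3}).
\]
Since $M\Lambda=t\sigma e+\eps M\xi$, these expansions and \eqref{HF} give
\begin{align*}
\eps^{-1}M\Lambda&=-\beta te^0+M^0\xi+O(\eps^{1/3}),\\
\Lambda^T(D_\zeta M)\Lambda&=\eps^{2/3}t^2Q\eta+O(\eps).
\end{align*}
In particular, $\Lambda$ and $\zeta$ satisfy \eqref{adm} for small $\eps$,
with $A$ depending only on the compact set. For $\|f_i\|\le\eps^{7/4}$ define
\[
F_\eps(f,p)=\Bigl((c_{i0})_{i},\ \eps^{-2/3}(c_{il})_{i,\,1\le l\le3}\Bigr)
\in\R^k\times\R^{3k}.
\]
Let $(e^0)^3$ be the vector with entries $(e_i^0)^3$. By Lemma~\ref{reduced},
uniformly in $f$ and $p$,
\begin{equation}\label{limit}
F_\eps(f,p)=F(p)+O(\eps^{1/12}),
\end{equation}
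where
\[
F(p)=\Bigl(-\beta te^0+\frac{\lambda_0}4t^3(e^0)^3+M^0\xi,\ \ t^2Q\eta\Bigr).
\]

\smallskip
\emph{Step 2: a nondegenerate zero of $F$.}
The scalar product of the first component of $F$ with $e^0$ is
$-\beta t+\frac{\lambda_0}4t^3\sum_i(e_i^0)^4$. It vanishes at
\[
t_0=\Bigl(\frac{4\beta}{\lambda_0\sum_i(e_i^0)^4}\Bigr)^{1/2},
\]
and its derivative there is $2\beta$. Since $M^0$ is an isomorphism of
$(e^0)^\perp$, there is $\xi_0\in(e^0)^\perp$ such that $F$ vanishes at
$p_0=(t_0,\xi_0,0)$. Split the target as
$\R e^0\oplus(e^0)^\perp\oplus\R^{3k}$. Then $J=DF(p_0)$ is block triangular,
with diagonal blocks $2\beta$, $M^0|_{(e^0)^\perp}$ and $t_0^2Q$. So $J$ is
invertible. Fix a closed ball $\mathcal B\subset\{t>0\}$ centered at $p_0$,
independent of $\eps$, on which
\begin{equation}\label{half}
|p-J^{-1}F(p)-p_0|\le\tfrac12|p-p_0| .
\end{equation}

\smallskip
\emph{Step 3: the fixed point.}
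On the closed convex set
\[
\mathcal C=\{f\in X^k:\|f_i\|\le\eps^{7/4}\text{ for all }i\}
\times\mathcal B
\]
consider the map
\[
\Phi(f,p)=\bigl(TE_1,\dots,TE_k,\ p-J^{-1}F_\eps(f,p)\bigr).
\]
For small $\eps$, Lemma~\ref{error} gives
$\|TE_i\|\le C\eps^2|\log\eps|\le\eps^{7/4}$. By \eqref{limit} and
\eqref{half}, the last component of $\Phi$ lies in $\mathcal B$. Thus $\Phi$
maps $\mathcal C$ into itself. By Lemma~\ref{compact}, $\Phi$ is continuous
and its image is relatively compact. So it has a fixed point $(f,p)$.

At this point $F_\eps(f,p)=0$, which means that $E_i\in X_0$ for all $i$.
Since $f_i=TE_i$, Proposition~\ref{linear} shows that \eqref{system} holds.
Hence the function $u\in H^2(\Omega)\cap H_0^1(\Omega)$ defined by
\eqref{ansatz} solves $-\Delta u-\lambda u=|u|^5$.

\smallskip
\emph{Step 4: properties of the solution.}
By \eqref{close}, $u\not\equiv0$. Since $G_\lambda>0$, it follows that $u>0$
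in $\Omega$. As $H^2(\Omega)\subset C^{0,1/2}(\overline\Omega)$, elliptic
regularity shows that $u$ is a classical solution of $(\wp_\lambda)$.

In the original variables, \eqref{close} says that
\[
|u-w_{\mu_i,\zeta_i}|\le C\eps\mu_i^{-1/2}\le C\eps^{1/2}
\quad\text{in }\Omega_i .
\]
For $j\ne i$ and $x\in\Omega_i$ we have $|x-\zeta_j|\ge\rho$, so
$w_{\mu_j,\zeta_j}(x)\le C\eps^{1/2}$. Therefore
$u=\sum_jw_{\mu_j,\zeta_j}+O(\eps^{1/2})$ uniformly in $\Omega$.

Finally, \eqref{limit} gives $F(p)=O(\eps^{1/12})$, and \eqref{half} gives
$|p-p_0|\le2|J^{-1}F(p)|\to0$. By \eqref{param}, $\zeta\to\zeta^0$ and
$\mu_j/\eps=\Lambda_j^2\to t_0^2(e_j^0)^2$, which is \eqref{rate}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. Ambrosetti, M. Struwe,
\emph{A note on the problem $-\Delta u=\lambda u+u|u|^{2^*-2}$},
Manuscripta Math. 54 (1986), 373--379.

\bibitem{BLR} A. Bahri, Y.Y. Li, O. Rey,
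\emph{On a variational problem with lack of compactness: the topological
effect of the critical points at infinity},
Calc. Var. Partial Differential Equations 3 (1995), 67--93.

\bibitem{BE} G. Bianchi, H. Egnell,
\emph{A note on the Sobolev inequality},
J. Funct. Anal. 100 (1991), 18--24.

\bibitem{BN} H. Brezis, L. Nirenberg,
\emph{Positive solutions of nonlinear elliptic equations involving critical
Sobolev exponents},
Comm. Pure Appl. Math. 36 (1983), 437--477.

\bibitem{CDM} C. Cort\'azar, M. del Pino, M. Musso,
\emph{Green's function and infinite-time bubbling in the critical nonlinear
heat equation},
J. Eur. Math. Soc. 22 (2020), 283--344.

\bibitem{DDW} J. D\'avila, M. del Pino, J. Wei,
\emph{Singularity formation for the two-dimensional harmonic map flow into
$S^2$},
Invent. Math. 219 (2020), 345--466.

\bibitem{DDM} M. del Pino, J. Dolbeault, M. Musso,
\emph{The Brezis--Nirenberg problem near criticality in dimension 3},
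J. Math. Pures Appl. 83 (2004), 1405--1456.

\bibitem{Druet} O. Druet,
\emph{Elliptic equations with critical Sobolev exponents in dimension 3},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 19 (2002), 125--142.

\bibitem{GT} D. Gilbarg, N.S. Trudinger,
\emph{Elliptic partial differential equations of second order},
2nd ed., Springer, Berlin, 1983.

\bibitem{Han} Z.-C. Han,
\emph{Asymptotic approach to singular solutions for nonlinear elliptic
equations involving critical Sobolev exponent},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 8 (1991), 159--174.

\bibitem{KL} T. K\"onig, P. Laurain,
\emph{Multibubble blow-up analysis for the Brezis--Nirenberg problem in three
dimensions}, arXiv:2208.12337.

\bibitem{MP} M. Musso, A. Pistoia,
\emph{Multispike solutions for a nonlinear elliptic problem involving the
critical Sobolev exponent},
Indiana Univ. Math. J. 51 (2002), 541--579.

\bibitem{MS} M. Musso, D. Salazar,
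\emph{Multispike solutions for the Brezis--Nirenberg problem in dimension
three},
J. Differential Equations 264 (2018), 6663--6709; arXiv:1708.01331.

\bibitem{PRV} A. Pistoia, G.M. Rago, G. Vaira,
\emph{Multi-bubble solutions for the Brezis--Nirenberg problem in four
dimensions}, arXiv:2505.24387.

\bibitem{Rey} O. Rey,
\emph{The role of the Green's function in a nonlinear elliptic equation
involving the critical Sobolev exponent},
J. Funct. Anal. 89 (1990), 1--52.

\end{thebibliography}

\end{document}
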